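# All-loop Euler-Heisenberg coefficients and uniform asymptotic analysis in 1+1 QED

Claude

*Autonomous unpublished manuscript*

**Abstract:** The exponentiation conjecture of Affleck, Alvarez and Manton predicts the growth of the weak field expansion coefficients of the Euler-Heisenberg Lagrangian at each fixed loop order. We determine this growth in 1+1 dimensional spinor QED uniformly in the loop order. For the quenched $l$-loop coefficient of the $2n$-th power of the field we prove an asymptotic formula valid for all $l\le n^{2-\gamma}$, with any $\gamma>0$. It shows that the limit predicted by Huet, McKeon and Schubert holds at every fixed $l$, with relative correction $-(l-1)^2/2n$, and that it holds for growing $l$ exactly when $l=o(\sqrt n)$. We also prove that the non-quenched diagrams are suppressed at every fixed loop order. The slowing down of convergence, which is relevant for Cvitanovic's conjecture, thus occurs already in the quenched sector.

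## 1. Cvitanovic's conjecture and the AAM conjecture

In 1977 Cvitanovic [1] proposed, on the evidence of cancellations in the sixth-order $g-2$, that the quenched QED perturbation series may converge. Dunne and Schubert [2] related this to a formula of Affleck, Alvarez and Manton (AAM) [3] and of Lebedev and Ritus [4], according to which higher loops multiply the leading Schwinger exponential by $\mathrm e^{\alpha\pi}$.

By Borel analysis, that formula predicts the limit $(\alpha\pi)^{l-1}/(l-1)!$ for the ratio of the $l$-loop to the one-loop photon amplitude, at low energy and large photon number. These limits have a convergent sum over $l$. To conclude anything about the amplitudes themselves, one must know that the approach to the limit does not slow down as $l$ grows. It was suggested in [2] that only non-quenched diagrams cause such a slowing down.

## 2. The AAM conjecture in 1+1 QED

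Huet, McKeon and Schubert [5,6] carried these questions over to two dimensions. Let $f$ be the constant Euclidean field, $m$ the bare mass, $\kappa=m^2/2ef$ and $\tilde\alpha=2e^2/\pi m^2$. The field-dependent part of the $l$-loop Euler-Heisenberg Lagrangian (EHL) has the expansion

$$\mathcal L^{(l)}=\frac{m^2}{2\pi}\sum_{n\ge1}(-1)^{l-1}c^{(l)}(n)\,(i\kappa)^{-2n},\qquad c^{(1)}(n)=\frac{\zeta_{\rm R}(2n)\,\Gamma(2n-1)}{(2\pi)^{2n}}, \tag{1}$$

where $\zeta_{\rm R}$ is the Riemann zeta function. From worldline instantons they predicted that, at fixed $l$,

$$r(n,l):=\frac{(l-1)!}{(\tilde\alpha\pi^2)^{l-1}}\,\frac{c^{(l)}(n)}{c^{(1)}(n+l-1)}\longrightarrow1\qquad(n\to\infty), \tag{2}$$

and they verified this for $l=2$. At three loops, an infrared cutoff made the rate of convergence ambiguous in [5]. Huet, Rausch de Traubenberg and Schubert [7] later removed the cutoff and computed the first quenched coefficients. Eight coefficients led them to doubt (2) in [8], and in [9] they regard the data as inconclusive. They also state there that the non-quenched three-loop diagrams are subdominant.

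Our results concern all loop orders. Throughout we put

$$j=l-1\ge1,\qquad N=2n+j,$$

and a subscript q denotes the quenched part.

**Theorem 1.** *Define $R(n,j)$ by*

$$c^{(l)}_{\rm q}(n)=\Big(\frac{\tilde\alpha}{4}\Big)^{j}\frac{\Gamma(N-1)}{(2\pi)^{2n}}\binom Nj\,R(n,j). \tag{3}$$

*(a) For every $\gamma\in(0,1)$, as $n\to\infty$ and uniformly in $1\le j\le n^{2-\gamma}$,*

$$R(n,j)=\exp\Big[-\big(2+o(1)\big)\frac jN\Big].$$

*(b) There is a constant $C$ such that $|R(n,j)|\le\exp(C\sqrt N\ln^2N)$ for all $n,j\ge1$.*

**Corollary.** *If $n\to\infty$ and $l=o(n)$, then*

$$r_{\rm q}(n,l)=\exp\Big[-\big(1+o(1)\big)\frac{(l-1)^2}{2n}\Big]. \tag{4}$$

*If $n\to\infty$ and $l/\sqrt n\to\infty$, then $r_{\rm q}\to0$. Thus $r_{\rm q}\to1$ if and only if $l=o(\sqrt n)$.*

**Theorem 2.** *Fix $l$ and $\epsilon>0$. The connected diagrams with two or more fermion loops contribute $O(n^{-1})\,c_{\rm q}^{(l)}(n)$ to $c^{(l)}(n)$. The one-particle irreducible ones among them contribute $O(n^{-2+\epsilon})\,c^{(l)}_{\rm q}(n)$.*

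Hence (2) holds for the complete EHL at every loop order, whether or not one includes the reducible diagrams of Gies and Karbstein [10].

## 3. Worldline representation of the coefficients

We identify the plane with $\mathbb C$. Let $z_t$ be the Brownian loop of period $T$ with weight $\exp(-\frac14\int|\dot z|^2)$, so that $d\langle z,\bar z\rangle=4\,dt$. We write $E$, $P$ and $\|\cdot\|_p$ for expectation, probability and $L^p$ norm. Stochastic integrals are Itô integrals unless marked by $\circ$. Positive constants are denoted by $C$ and $c$.

For a real test function $b$, choose $a$ and $\mathbf U$ with $2i\bar\partial a=b=\operatorname{curl}\mathbf U$, and set

$$(\varphi,b):=\oint a(z_t)\,dz_t=\oint\mathbf U\circ d\mathbf x+i\oint b(z_t)\,dt. \tag{5}$$

The distribution $\varphi$ is supported in the convex hull of the loop. Its real part is the winding number and its imaginary part is the occupation density. By the Feynman-Kac-Itô formula, the heat kernel of the squared Dirac operator in the field $eF_{12}=b$ has diagonal trace

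$$(4\pi T)^{-1}E\big[\mathrm e^{i(\varphi,b)}+\mathrm e^{i(\bar\varphi,b)}\big].$$

In two dimensions the fluctuating field strength is white noise, so no infrared cutoff is needed. We smear it with $\rho_\varepsilon=\rho'_\varepsilon*\rho'_\varepsilon$, where $\rho'_\varepsilon$ is a smooth radial mollifier of radius $\varepsilon/2$, and put $\varphi_\varepsilon=\varphi*\rho_\varepsilon$. Define

$$\mathcal A=(\varphi,1)=\frac1{2i}\oint\bar z\,dz=A+iT,\qquad Y_\varepsilon=\int\varphi_\varepsilon^2\,d^2x=\frac1{4\pi}\iint u_\varepsilon(z_t-z_s)\,dz_s\,dz_t. \tag{6}$$

Here $A$ is the signed area, $u(\zeta)=\bar\zeta/\zeta$ and $u_\varepsilon=u*\rho_\varepsilon*\rho_\varepsilon$. The last form follows from the principal value integral $\int d^2y\,(z-y)^{-1}(z'-y)^{-1}=-\pi u(z-z')$.

The kernel $u$ is the photon propagator in the traceless gauge of [6,7]. The functional $Y=\lim_{\varepsilon\to0}Y_\varepsilon$ is a spinor version of the integral of the squared winding number studied in [11,12].

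After averaging over the photon field, the quenched EHL is the part even in $f$ of the formal power series

$$-\frac1{4\pi}\int_0^\infty\frac{dT}{T^2}\,\mathrm e^{-m^2T}\,E\exp\Big(ief\mathcal A-\frac{e^2}2Y\Big).$$

Both $\mathcal A$ and $Y$ scale like $T$. Performing the $T$ integral and comparing with (3), we obtain

$$R(n,j)=-\frac{E[\mathcal A^{2n}Y^j]}{2\mathcal N},\qquad \mathcal N:=\frac{N!}{\pi^N}. \tag{7}$$

Here and until Section 7 we set $T=1$. Reflection of the loop maps $(\mathcal A,Y)$ to $(-\bar{\mathcal A},\bar Y)$, so

$$E[\mathcal A^{2n}Y^j]=2\operatorname{Re}E[\mathcal A^{2n}Y^j;\,A>0]. \tag{8}$$

### Double integrals

Let $k$ be a smooth kernel and $X,X'\in\{z,\bar z,t\}$. By $\iint k(s,t,z_t-z_s)\,dX_s\,dX'_t$ we mean the limit of Riemann sums with $k$ taken at the left end points. For the kernels below the diagonal does not contribute. The integral is then a sum of two time-ordered terms $\int H_t\,dX'_t$ with adapted $H_t$.

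We use four standard facts. Write $z=z^0+\xi$, with $z^0$ a smooth deterministic curve. In (i)–(iii), $\xi$ is a free Brownian motion and $p\ge2$.

(i) Put $\beta_r=\xi_t-\xi_{t-r}$, which is again a Brownian motion, and $\zeta_r=z_t-z_{t-r}$. Reversing the Riemann sum gives

$$\int_{s<t}k\,d\xi_s=\int k\,d\beta_r+4\int\bar\partial k\,dr,$$

where $k$ is evaluated at $(t-r,t,\zeta_r)$. The same holds with $\bar\xi,\bar\beta,\partial$ in place of $\xi,\beta,\bar\partial$.

(ii) For adapted $h$, one has $\|\int h\,d\xi\|_p\le C\sqrt p\,\|\int|h|^2dt\|_{p/2}^{1/2}$ [13].

(iii) If $g\ge0$ and $\int_0^{r_0}\sup_yE\,g(y+\beta_r)\,dr\le K$, then $\|\int_0^{r_0}g(\zeta_r)\,dr\|_p\le CpK$ [14].

(iv) On an arc covering at most three quarters of the period, the increments of the loop have density at most 4 with respect to those of free Brownian motion.

**Lemma.** *The limit $Y$ exists in every $L^p$. For $p\ge2$,*

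$$\|Y_\varepsilon\|_p\le Cp^{3/2},\qquad\|Y-Y_\varepsilon\|_p\le Cp^{3/2}\varepsilon^{1/2}.$$

*Proof.* Cut the loop into four quarters. Any two of them lie in an arc as in (iv), so we may work with free Brownian motion.

For $\varepsilon'<\varepsilon$, the kernel $k=u_\varepsilon-u_{\varepsilon'}$ obeys $|k|^2\le C\varepsilon/|\zeta|$ and $|\nabla k|\le C\varepsilon^{1/2}|\zeta|^{-3/2}$. Fact (iii) applies to $g=|\zeta|^{-1}$ and to $g=|\zeta|^{-3/2}$. Thus (i)–(iii) give $\|H_t\|_p\le Cp\,\varepsilon^{1/2}$, and (ii) bounds the outer integral.

The first estimate follows in the same way from $|u_\varepsilon|\le1$ and $|\nabla u_\varepsilon|\le C/|\zeta|$. ∎

This justifies removing the cutoff in (7). The same proof applies to $u$ multiplied by a smooth function, for which (i) holds with $\bar\partial u=1/\zeta$.

## 4. An isoperimetric bound on photon exchange

We first show that, to exponential accuracy, large values of $|Y|$ are no more likely than large areas.

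**Proposition 1.** *For $y\ge2$,*

$$P(|Y|>y)\le\exp\big(-\pi y+C\sqrt y\,\ln^2y\big).$$

*Consequently,*

$$E|Y|^N\le\mathcal N\exp(C\sqrt N\ln^2N). \tag{9}$$

*Proof.* We may take $y$ large. Put $\varepsilon=y^{-4}$. The Lemma with $p=4y$ gives $P(|Y-Y_\varepsilon|>1)\le\mathrm e^{-4y}$.

Start the loop at the origin and let $B$ be the event that it stays in $|z|\le y$. Then $P(B^c)\le C\mathrm e^{-cy^2}$. Since $|Y_\varepsilon|\le\int|\varphi_\varepsilon|^2$, it remains to bound this last integral on $B$.

*A norm on white noise.* Let $\eta=(\eta_1,\eta_2)$ be two independent real white noises on the disc $D$ of radius $2y$. Put

$$\sigma(\eta)=\sup\Big\{\int g\cdot(\eta*\rho'_\varepsilon)\ :\ g\in C_c^\infty(D;\mathbb R^2),\ \int|\nabla g|\le1\Big\}.$$

This is a variant of the random isoperimetric ratio of Leighton and Shor and of Ding and Wirth (see [15]).

Integration by parts bounds $\sigma$ by the supremum over $D$ of $|\nabla\nabla^{-2}(\eta*\rho'_\varepsilon)|$. This Gaussian field has variance $O(\ln y)$, and its gradient has variance $O(\varepsilon^{-2})$. Dudley's entropy bound therefore gives $\bar\sigma:=E_\eta\sigma\le C\ln y$.

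The isoperimetric inequality, in the form $\|g\|_{L^2}\le(4\pi)^{-1/2}\int|\nabla g|$, shows that $\sigma$ is Lipschitz in $\eta$ with constant $(4\pi)^{-1/2}$. By Gaussian concentration [16],

$$P_\eta(\sigma>\bar\sigma+\tau)\le\mathrm e^{-2\pi\tau^2}. \tag{10}$$

*A bound at fixed $\eta$.* By the Hahn-Banach theorem, $\eta*\rho'_\varepsilon$ is the divergence in $D$ of a pair of vector fields of joint length at most $\sigma$. Mollify them with $\rho'_\varepsilon$ and rotate the first by a right angle. This gives smooth fields with $|\mathbf U_1|^2+|\mathbf U_2|^2\le\sigma^2$ everywhere and

$$\operatorname{curl}\mathbf U_1=\eta_1*\rho_\varepsilon,\qquad\operatorname{div}\mathbf U_2=\eta_2*\rho_\varepsilon\qquad\text{on }|z|\le y+1.$$

Put $\mathbf W_\pm=\lambda(\pm\mathbf U_1-\mathbf U_2)$. On $B$, eq. (5) gives

$$\begin{aligned}\lambda\int(\eta_1\operatorname{Re}\varphi_\varepsilon+\eta_2\operatorname{Im}\varphi_\varepsilon)&=\lambda\oint(\mathbf U_1\circ d\mathbf x+\operatorname{div}\mathbf U_2\,dt)\\&=\frac12\oint\mathbf W_+\cdot d\mathbf x+\frac12\oint\mathbf W_-\cdot d\tilde{\mathbf x},\end{aligned} \tag{11}$$

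where $\tilde{\mathbf x}$ is the time-reversed loop. The last step is the forward-backward decomposition of Lyons and Zheng [17].

By Girsanov's formula, $E\exp(\oint\mathbf W\cdot d\mathbf x-\oint|\mathbf W|^2dt)$ is $4\pi$ times the return density at time 1 of the diffusion with drift $2\mathbf W$. Its transition density is at most $C/t$ at time $t=(1+\sup|\mathbf W|^2)^{-1}$, by scaling and Aronson's bound [18]. The Chapman-Kolmogorov equation extends this upper bound to time 1.

Since $\frac12(|\mathbf W_+|^2+|\mathbf W_-|^2)\le\lambda^2\sigma^2$, the Cauchy-Schwarz inequality bounds the expectation on $B$ of the exponential of (11) by $C(1+\lambda^2\sigma^2)\,\mathrm e^{\lambda^2\sigma^2}$.

*Averaging over $\eta$.* We obtain

$$E\Big[\exp\Big(\frac{\lambda^2}2\int|\varphi_\varepsilon|^2\Big);B\Big]\le C\,E_\eta\big[(1+\lambda^2\sigma^2)\,\mathrm e^{\lambda^2\sigma^2}\big].$$

Take $\lambda^2=2\pi(1-\vartheta)$ with $\vartheta=y^{-1/2}$. Then

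$$\lambda^2\sigma^2\le2\pi(1-\vartheta^2)(\sigma-\bar\sigma)_+^2+2\pi\bar\sigma^2/\vartheta.$$

By (10), the average over $\eta$ is at most $\exp(C\sqrt y\ln^2y)$. Markov's inequality gives the tail bound.

For (9), integrate the tail bound against $Ny^{N-1}dy$ and use $\sqrt y\ln^2y\le C(\sqrt N+y/\sqrt N)\ln^2N$. ∎

## 5. Photon exchange on the worldline instanton

For a smooth, positively oriented simple curve, the squared winding number integrates to the area. We now show that the Brownian fluctuations around a large circle change this relation by a constant. Put

$$Z=Y-\mathcal A,\qquad\mu=-\frac2\pi.$$

**Proposition 2.** *Fix $\delta\in(0,1)$ and $y_0>0$. Let $z_t=h\,\mathrm e^{2\pi it}+\xi_t$, where $\xi$ is the Brownian loop, and put $V=4\pi^2|h|^2$. For all sufficiently large $V$,*

$$P(|Z-\mu|>y)\le\exp(-V^{\delta/4}y)\qquad\text{for }y_0\le y\le V^{1-\delta}.$$

*Proof.* Multiply times by $V$ and lengths by $\sqrt V$. The period becomes $V$, the circle $z^0$ has unit speed, and $Y-\mathcal A$ becomes $VZ$.

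Let $r$ be the distance between $s$ and $t$ on the time circle. Put $\zeta=z_t-z_s$, $\Delta=z^0_t-z^0_s$ and $\hat\Delta=\Delta/|\Delta|$. Then

$$2r/\pi\le|\Delta|\le r,\qquad\partial_s\ln\hat\Delta=\partial_t\ln\hat\Delta=i\pi/V.$$

*Step 1: an exact identity.* We adapt the integration by parts in Hélein's proof of the isoperimetric inequality [19].

Let $\chi(s,t,\zeta)$ be a product of fixed smooth cutoff functions of $|\Delta|$ and of $|\zeta-\Delta|/|\Delta|$, chosen so that

- $\chi=1$ if $|\Delta|\ge2$ and $|\zeta-\Delta|\le|\Delta|/4$;
- $\chi=0$ if $|\Delta|\le1$ or $|\zeta-\Delta|\ge|\Delta|/2$.

With the principal branch, $L=\chi\ln(\zeta/\hat\Delta)$ is smooth and periodic in $s$ and $t$. For such a function $F$, the Itô differentials are

$$\begin{aligned}d_tF&=\partial F\,dz_t+\bar\partial F\,d\bar z_t+(4\partial\bar\partial F+\partial_tF)\,dt,\\ d_sF&=-\partial F\,dz_s-\bar\partial F\,d\bar z_s+(4\partial\bar\partial F+\partial_sF)\,ds.\end{aligned}$$

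Define

$$\Omega_1=d_t(\bar\zeta L)\,dz_s+d_s\big(\zeta(L-\chi)\big)\,d\bar z_t+4\,d_sL\,dt.$$

Then $\iint\Omega_1=0$. Indeed, Fourier decomposition in $(s,t,\zeta)$ reduces each term to products in which one factor is the integral of a total differential around the loop.

Where $\chi=1$, the three terms of $\Omega_1$ are

$$\Big[u\,dz_t+L\,d\bar z_t+\Big(\frac4\zeta-\frac{i\pi}V\bar\zeta\Big)dt\Big]dz_s,\qquad-\Big[L\,dz_s+\frac{i\pi}V\zeta\,ds\Big]d\bar z_t,\qquad-\Big[\frac4\zeta\,dz_s+\frac{4\pi i}V\,ds\Big]dt.$$

Their sum is

$$\Omega_0=u\,dz_s\,dz_t-\frac{i\pi}V\big(\bar\zeta\,dz_s\,dt+\zeta\,ds\,d\bar z_t+4\,ds\,dt\big).$$

We use this formula to define $\Omega_0$ everywhere. By (6),

$$\iint\Omega_0=4\pi Y-2\pi(\mathcal A+\bar{\mathcal A})-4\pi iV=4\pi(Y-\mathcal A).$$

Hence

$$4\pi VZ=\iint(\Omega_0-\Omega_1). \tag{12}$$

The coefficients of $\Omega_0-\Omega_1$ vanish unless

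$$r\le4\qquad\text{or}\qquad|\xi_t-\xi_s|>r/7. \tag{13}$$

*Step 2: concentration.* Put $\Lambda=V^{1-\delta/2}$. Outside an event of probability at most $V^C\mathrm e^{-c\Lambda}$, we have $|\xi_t-\xi_s|\le\max(r,\Lambda)/8$ for all $s,t$. By (13), we may then insert into (12) a smooth cutoff that equals 1 for $\max(r,|\xi_t-\xi_s|)\le\Lambda$ and vanishes beyond $2\Lambda$.

On the support of $\chi$, the lengths $|\zeta|$, $|\Delta|$ and $r$ are comparable, and each derivative of $\chi$ costs a factor $O(1/r)$. The truncated coefficients are therefore $O(\ln(2+r))$, and their $\zeta$-gradients are $O(\ln(2+r)+1/|\zeta|)$.

Substitute $dz=\dot z^0dt+d\xi$ and call the later time $t$. Then (12) becomes

$$\oint\big(H^0_t\,dt+H^1_t\,d\xi_t+H^2_t\,d\bar\xi_t\big),$$

where $H^i_t$ depends only on the increments of $\xi$ in $[t-2\Lambda,t]$. Split this integral into four quarters. By (iv), it suffices to prove the deviation bound for each quarter with $\xi$ a free Brownian motion.

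At fixed $t$, let $r_*$ be the largest $r$ satisfying (13). It has an exponential tail, so $\|r_*\|_p\le Cp$. We estimate the terms produced by (i) as follows.

- The stochastic term has norm at most $Cp\ln V$, by (ii).
- The $dr$ terms are at most $Cr_*\ln V+C\int_0^{2\Lambda}|\zeta_r|^{-1}\mathbf 1_{|\zeta_r|\le1}\,dr$. Fact (iii) applies to the last integral with $K=C\ln V$.

Thus

$$\|H^i_t\|_p\le Cp\ln V.$$

By (ii), the two martingale terms contribute to $Z$ a variable of norm at most $Cp^{3/2}V^{-1/2}\ln V$. Its modulus exceeds $y$ with probability at most

$$C\exp\big[-c\,(y\sqrt V/\ln V)^{2/3}\big].$$

For the $dt$ term, cut the quarter into blocks of length between $2\Lambda$ and $4\Lambda$. The block integrals have norm at most $Cp\Lambda\ln V$. The even-numbered ones are independent, and so are the odd-numbered ones. By Bernstein's inequality, their contribution to $Z$ deviates from its mean by more than $y$ with probability at most

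$$C\exp\big[-c\,V^{\delta/2}\min(y,y^2)/\ln^2V\big].$$

In the stated range of $y$, all three exceptional probabilities are $o(\exp(-V^{\delta/4}y))$. This proves the proposition with $\mu$ replaced by $\mu_V=EH^0_t/4\pi$, which is independent of $t$ by rotation invariance. It remains to show that $\mu_V\to-2/\pi$.

*Step 3: the constant.* By (i), $EH^0_t$ is an integral over $r$ and $\zeta$ of the coefficients and their gradients against a Gaussian density. The bounds above and (13) allow dominated convergence.

Therefore $4\pi\mu_V$ tends to the mean per unit time of $\iint(\Omega_0-\Omega_1)$ for the straight line $z^0_t=t$, with the $1/V$ terms omitted. We compute this mean on the strip $|t-s|\le\Lambda$ and then let $\Lambda\to\infty$.

Now $\zeta_r=r+\beta_r$ with $E|\beta_r|^2=4r$. Gaussian integration gives

$$E\,\zeta_r^{-1}=\frac{1-\mathrm e^{-r/4}}r,\qquad E\,u(\zeta_r)=1-\frac{4(1-\mathrm e^{-r/4})}r.$$

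By (i), the form $\Omega_0$ contributes

$$2\int_0^\Lambda E\big[u(\zeta_r)+4/\zeta_r\big]\,dr=2\Lambda.$$

The form $\Omega_1$ leaves only boundary terms at $t-s=\pm\Lambda$, where $\chi=1$ up to an exponentially small error. The two boundary terms of $4\,d_sL\,dt$ cancel in the mean.

For the others, put $G_1=\bar\zeta\ln\zeta$ and $G_2=\zeta(\ln\zeta-1)$, evaluated at $\zeta=\zeta_\Lambda$. On one edge of the strip the integrand is adapted. On the other it contains the increment being integrated, which adds the derivative term of (i). The total is

$$E[2G_1+4\bar\partial G_1]-E[2G_2+4\partial G_2]=2E\big[(\bar\zeta-\zeta)\ln\zeta+\zeta\big]=8+2\Lambda+o(1).$$

Subtracting, we find $4\pi\mu_V\to-8$. ∎

## 6. Asymptotic analysis of the quenched coefficients

The Fourier modes $a_k$ of the loop are independent, with weights $\exp(-\pi^2k^2|a_k|^2)$, and $A=\pi\sum_kk|a_k|^2$. This gives Lévy's density $\frac\pi4\cosh^{-2}(\pi x/2)$ for $A$.

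Write $A=\pi|a_1|^2+A'$. Then $A'$ is independent of $a_1$, and $E\,\mathrm e^{\lambda A'}<\infty$ for $-\pi<\lambda<2\pi$.

Lévy's density equals $\pi\mathrm e^{-\pi x}+O(\mathrm e^{-2\pi x})$ for $x>0$. Shifting the contour in $\int_0^\infty(x+i)^N\mathrm e^{-\pi x}dx$, we obtain

$$E[\mathcal A^N;A>0]=-\mathcal N\big(1+O(2^{-N})\big). \tag{14}$$

The same density gives $E|\mathcal A|^N\le C\mathcal N$. Part (b) of Theorem 1 now follows from (7), (9) and Hölder's inequality.

For part (a), put $\delta=\gamma/4$ and $x_0=N/\pi$, and introduce the measure

$$dQ=\mathcal N^{-1}|\mathcal A|^N\mathbf 1_{A>0}\,dP.$$

Lévy's density shows that the mass of $Q$ tends to 1, that $A/x_0\to1$ in $Q$-measure, and that $Q(|A-x_0|>x_0/2)\le\mathrm e^{-cN}$. The inequality $x^N\le x_0^N\mathrm e^{-N}\mathrm e^{\pi x}$ also gives $dQ\le C\mathrm e^{\pi A}dP$.

*Reduction to the instanton.* Integrating over $a_1$, we find

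$$Q\big(A\le\tfrac32x_0,\ |A'|>\tfrac14x_0\big)\le C\,E\big[(N+|A'|)\,\mathrm e^{\pi A'};\,|A'|>\tfrac14x_0\big]\le\mathrm e^{-cN}.$$

Up to $Q$-measure $\mathrm e^{-cN}$, the mode $a_1$ therefore lies in the annulus $N\le4\pi^2|a_1|^2\le7N$. Cover this annulus by $O(N)$ unit discs with centres $h$ in it.

Under the shift $z=h\,\mathrm e^{2\pi it}+\xi$, the product of $\mathrm e^{\pi A}$ and the Cameron-Martin density equals $\exp(\pi^2|a_1(\xi)|^2+\pi A'(\xi))$. Hölder's inequality with exponents $3/2$ and $3$ then gives, for any event $S$,

$$Q(S,\ |a_1-h|\le1)\le C\,P(h\,\mathrm e^{2\pi it}+\xi\in S)^{1/3}.$$

Sum over the discs and apply Proposition 2. For every $y_0>0$ and all large $N$ we get

$$Q(|Z-\mu|>y)\le\exp(-N^{\delta/5}y),\qquad y_0\le y\le N^{1-\delta}. \tag{15}$$

*The remainder.* Let $G$ be the event that $|A-x_0|\le x_0/2$ and $|Z-\mu|\le N^{1-\delta}$. Then $Q(G^c)\le\exp(-N^{1-\delta})$. By Hölder's inequality and (9),

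$$\begin{aligned}E\big[|\mathcal A|^{2n}|Y|^j;\,A>0,\,G^c\big]&\le\big(\mathcal NQ(G^c)\big)^{2n/N}\big(E|Y|^N\big)^{j/N}\\&\le\mathcal N\exp\big(-2nN^{-\delta}+C\sqrt N\ln^2N\big).\end{aligned}$$

The condition $j\le n^{2-\gamma}$ implies $n\ge(N/3)^{1/(2-\gamma)}$, and $1/(2-\gamma)-\delta>1/2$. The remainder is thus $O(\mathcal N\mathrm e^{-\sqrt N})$. The contribution of $G^c$ to (14) obeys the same bound.

*The main term.* Put $\tau=j/N$. On $G$ we write $\mathcal A^{2n}Y^j=\mathcal A^N(1+Z/\mathcal A)^j$. Since $|\mathcal A|\ge N/2\pi$ there,

$$\tau^{-1}\big|(1+Z/\mathcal A)^j-1\big|\le2\pi|Z|\,\mathrm e^{2\pi|Z|}.$$

By (15), the right-hand side is uniformly integrable on $G$ under $Q$.

In $Q$-measure we have $Z\to\mu$, $N/\mathcal A\to\pi$ and $N\arg\mathcal A\to\pi$. The last limit says that the phase of $\mathcal A^N$ tends to $-1$. Consequently, uniformly in $j$,

$$E\big[\mathcal A^N\big((1+Z/\mathcal A)^j-1\big);G\big]=-\mathcal N\big(\mathrm e^{\pi\mu\tau}-1+o(\tau)\big).$$

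Add (14) and use (7) and (8). As $\tau\ge1/N$, all exponentially small errors are $o(\tau)$. We obtain $R=\mathrm e^{-2\tau}+o(\tau)$, which proves Theorem 1. ∎

The two-loop result of [6] provides an independent check. It reads $c^{(2)}(n)=\frac{\tilde\alpha}4(2n-1)^2c^{(1)}(n)$, which is equivalent to

$$R(n,1)=\zeta_{\rm R}(2n)\Big(1-\frac2N\Big).$$

This confirms both the normalization in (3) and the constant found in Step 3.

*Proof of the Corollary.* By (1)–(3),

$$r_{\rm q}(n,l)=\frac{R(n,j)}{\zeta_{\rm R}(2n+2j)}\prod_{i=1}^j\frac{2n+i}{2n+j-2+i}.$$

For $j=o(n)$, the logarithm of the product is $-(1+o(1))\,j(j-2)/2n$, while $\ln R=-(1+o(1))\,j/n$. Their sum gives (4).

If $j/n$ is bounded below, the product is at most $\mathrm e^{-cN}$, and part (b) gives $r_{\rm q}\to0$. Every sequence has a subsequence of one of these two kinds. ∎

At three loops, (4) reads $r_{\rm q}=1-2/n+o(1/n)$. This correction is large throughout the range of $n$ considered in [8]. We have not recomputed the coefficients used there.

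## 7. Non-quenched diagrams

We now prove Theorem 2. Constants may depend on $l$ and $\epsilon$.

The gauge invariant classes of diagrams are labelled by connected graphs whose vertices are fermion loops and whose $j$ lines are photons. A line from loop $a$ to itself gives a factor $-e^2Y_a/2$. A line between different loops, which we call a link, gives

$$-e^2\int\frac{d^2k}{(2\pi)^2}\,\hat\varphi_a(k)\,\hat\varphi_b(-k).$$

Integration over the positions of the loops imposes momentum conservation at each of them. Each loop is summed over $\varphi$ and $\bar\varphi$, and integrated with $dT_a\,T_a^{-2}\mathrm e^{-m^2T_a}$. The bounds below also justify removing the photon cutoff, by dominated convergence and the Lemma.

*One loop.* For period $T$ and $q\ge2$ we have

$$\|\mathcal A\|_q^q\le Cq!\,(T/\pi)^q,\qquad\|Y\|_q\le CqT,\qquad\|\hat\varphi(k)\|_q\le C\min\big(qT,\sqrt{qT}/|k|\big).$$

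The first bound follows from Lévy's density, and the second from Proposition 1. For the third, take $b=\mathrm e^{ik\cdot x}$ in (5) and choose $a$ with $|a(z)|\le C\min(1/|k|,|z-z_0|)$. Then apply (ii) to the bridge decomposition $dz=d\xi-(z_t-z_0)\,dt/(T-t)$.

Let loop $a$ carry $\nu_a$ powers of the external field and $p_a$ lines to itself, and put $\lambda_a=(\nu_a+1)T_a$. Apply Hölder's inequality with $q$ equal to the total number of factors on the loop, or to 2 if that is larger. Including the factor $1/\nu_a!$, the average over this loop is at most

$$C\Big(\frac{T_a}\pi\Big)^{\nu_a}\lambda_a^{p_a}\prod_{h\in a}\frac{\lambda_a}{1+\sqrt{\lambda_a}\,|k_h|}, \tag{16}$$

where $h$ runs over the link ends on $a$.

*Momentum integrals.* Let $x_i<1$ be the fraction of spanning trees that omit link $i$. The momenta of the links outside any spanning tree are independent integration variables. Hölder's inequality, with one factor for each spanning tree, therefore gives

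$$\int\prod_iF_i(k_i)\le C\prod_i\|F_i\|_{L^{1/x_i}}\qquad(F_i\ge0).$$

Split $x_i=x_h+x_{h'}$ between the two ends of the link, with $0\le x_h,x_{h'}<1/2$. The factor of end $h$ in (16) has $L^{1/x_h}$ norm $C\lambda_a^{1-x_h}$. After the momentum integrations, loop $a$ thus carries $\lambda_a^{d_a}$, where

$$d_a=p_a+\sum_{h\in a}(1-x_h).$$

*Proper-time integrals.* These converge, since $\nu_a+d_a>1$ with a single exception. The exception is a loop with one link, no other line and $\nu_a=0$. Its link has zero momentum, so it contributes $E(\mathcal A+\bar{\mathcal A})=0$.

The coefficient of $(ef)^{2n}$ is therefore bounded by

$$C(\pi m^2)^{-2n}\sum_{\sum\nu_a=2n}\ \prod_a\nu_a!\,(\nu_a+1)^{2d_a-2}. \tag{17}$$

By Theorem 1, the quenched coefficient is of exact order $(\pi m^2)^{-2n}(2n)!\,n^{2j-2}$.

In each term of (17), call a loop with the largest $\nu_a$ the root. We may choose the splitting of the $x_i$ according to the root. Let $d_*$ be its exponent, and let $K$ be the sum of the other $\nu_a$. There are at most $l$ loops, so $K\le2n(1-1/l)$. Relative to the quenched coefficient, the terms with a given root are at most

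$$Cn^{2(d_*-j)}\sum_K(K+1)^C\binom{2n}K^{-1}.$$

The sum is $O(1)$, and it is $O(1/n)$ if $K=0$ is excluded. Each line contributes at most 1 to $d_*$. There are three cases.

1. Some line does not touch the root. Then $d_*\le j-1$, and the relative size is $O(n^{-2})$.
2. All lines touch the root, and some loop is joined to it by $g\ge2$ links. These links have $x_i=1-1/g\ge1/2$. For small $\epsilon$ we may put $x_h=1/2-\epsilon/4$ at their root ends. Then $d_*\le j-1+\epsilon/2$, and the relative size is $O(n^{-2+\epsilon})$.
3. Every other loop is a tadpole attached to the root by a single link. The graph is reducible and $d_*=j$. Each tadpole needs $\nu_a\ge1$, so the relative size is $O(1/n)$.

This proves Theorem 2. ∎

## 8. Summary

We have obtained the asymptotic growth of the quenched weak field expansion coefficients in 1+1 spinor QED, uniformly up to loop order $n^{2-\gamma}$. The prediction (2) holds for the complete theory at every fixed loop order. For the one-particle irreducible EHL it is approached as $1-(l-1)^2/2n+o(1/n)$.

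Both factors in the uniform formula have a simple interpretation. The binomial factor in (3) is what results from replacing $eE$ by $e(E-e/2)$ in the large-order terms of the one-loop series. This is the classical energy gained per unit length by a pair that screens an electric field $E$ [20]. The exponent in [5,6] keeps only the first correction due to this replacement, which suffices for $l\ll\sqrt n$. The factor $\mathrm e^{-2j/N}$ comes from $Z\to-2/\pi$, which in the worldline weight is the mass shift $m^2\to m^2-e^2/\pi$.

The slowing down question of [5] thus has a definite answer in two dimensions. Convergence does slow down in the quenched sector, and the limit is lost once $l$ reaches order $\sqrt n$. The two-dimensional analogue of the argument of [2] for quenched convergence therefore fails.

We have not decided Cvitanovic's conjecture itself, which concerns $l\to\infty$ at fixed $n$. There we have only the upper bound in Theorem 1(b). Multiply traversed circles also saturate the isoperimetric inequality [11], and our proof needs the factor $\mathcal A^{2n}$ to suppress them. Scalar QED and four dimensions are not treated here.
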